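\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Calk}{\operatorname{Calk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SSS}{\mathbb{S}_d}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\sh}[1]{\langle #1\rangle}

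\newtheorem{thma}{Theorem}[section]
\newtheorem{lema}[thma]{Lemma}
\newtheorem{prop}[thma]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[thma]{Remark}
\newtheorem{exa}[thma]{Example}
\numberwithin{equation}{section}

\title{Cluster equivalence without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two finite dimensional algebras of global dimension at most $2$ over an algebraically closed field have triangle equivalent generalized cluster categories if and only if, for suitable $\ZZ$-gradings, there is a graded derived equivalence which transforms the degree shift in a prescribed way. The algebras need not be $\tau_2$-finite, so the cluster categories may have infinite dimensional morphism spaces. No compatibility or mutation hypothesis is made.

We further show that one $\ZZ^r$-graded derived category serves for all algebras in a cluster equivalence class, and that triangle equivalent cluster categories are DG equivalent. The same results hold for $d$-cluster categories of algebras of global dimension at most $d$, for every $d\geq 2$.
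\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Finite dimensional algebras are often compared through triangulated categories built from them. The classical choice is the bounded derived category, where equivalences are described by tilting theory. Cluster theory offers a second choice. Cluster categories were defined for hereditary algebras in \cite{BMRRT}, for algebras of global dimension at most $2$ in \cite{Ami}, and in higher dimension in \cite{Guo}. If $\Lambda$ has global dimension at most $d$, its cluster category $\Cc_\Lambda$ is the triangulated hull \cite{Kel1} of the orbit category $\Dd^b(\Lambda)/\SSS$, where $\mathbb{S}$ is the Serre functor and $\SSS=\mathbb{S}[-d]$. We call two such algebras \emph{cluster equivalent} if their cluster categories are triangle equivalent.

For $d=2$, Amiot and Oppermann \cite{AO1} discovered that cluster equivalence is related to derived equivalence of \emph{graded} modules. They consider $\tau_2$-finite algebras, that is, those for which $\Cc_\Lambda$ is $\Hom$-finite. They assume that the two associated quivers with potential are linked by mutations avoiding loops and $2$-cycles, and that the two resulting gradings are compatible. They then find gradings for which $\Dd^b(\gr\Lambda_1)\simeq\Dd^b(\gr\Lambda_2)$, and show that this equivalence induces a cluster equivalence \cite[Theorem~8.7]{AO1}. Recently Pan \cite[Theorem~1.1]{Pan} proved that any two cluster equivalent $\tau_2$-finite algebras over $\mathbb{C}$ are graded derived equivalent. His proof uses commuting torus actions and the noncommutative Mather--Yau theorem for finite dimensional Jacobian algebras.

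Both results leave out many natural algebras, for instance all $2$-representation infinite ones. The purpose of this paper is to remove the finiteness hypothesis altogether.

\begin{thma}\label{main}
Let $d\geq2$, and let $\Lambda_1$ and $\Lambda_2$ be finite dimensional algebras of global dimension~$\leq d$ over an algebraically closed field. The following are equivalent.
\begin{enumerate}
\item The categories $\Cc_{\Lambda_1}$ and $\Cc_{\Lambda_2}$ are triangle equivalent.
\item There are $\ZZ$-gradings on $\Lambda_1$ and $\Lambda_2$ and a triangle equivalence
\[ \Phi\colon\Dd^b(\gr\Lambda_1)\to\Dd^b(\gr\Lambda_2)\quad\text{with}\quad \Phi\circ\sh{1}\simeq\SSS^{-1}\sh{-1}\circ\Phi. \]
\item The canonical DG enhancements of $\Cc_{\Lambda_1}$ and $\Cc_{\Lambda_2}$ are quasi-equivalent.
\end{enumerate}
\end{thma}

The rule for the degree shift in (2) is the one found in the proof of \cite[Theorem~8.7]{AO1}. The gradings in (2) depend on the pair of algebras. This dependence disappears if each algebra is given its \emph{maximal grading}, the $\ZZ^r$-grading defined by a maximal torus of outer automorphisms.

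\begin{thma}[see Theorem~\ref{maximal}]\label{maximalintro}
Let $\Lambda_1$ and $\Lambda_2$ be connected and cluster equivalent. Then their maximal gradings have the same rank, and for these gradings $\Dd^b(\gr\Lambda_1)\simeq\Dd^b(\gr\Lambda_2)$.
\end{thma}

For derived equivalent algebras, the equality of the ranks follows from \cite{HS,Rou}.

Let $M\in\Cc_{\Lambda_2}$ be the image of $\Lambda_1$. In the $\tau_2$-finite case $M$ comes from $\Dd^b(\Lambda_2)$, because rigid finite dimensional modules are gradable \cite{AO2}. This argument is not available in general, and replacing it is our main task. The category $\Cc_{\Lambda_2}$ has two completions, one for each direction of its grading, like the two Novikov completions of a Laurent polynomial ring \cite{Ran}. We call them its \emph{ends}. Using Efimov's formal punctured neighborhood of infinity \cite{Efi}, we show that at one of the ends $\End(M)$ becomes the completed preprojective algebra of $\Lambda_1$. We then show that $M$ is gradable at that end, by an argument modelled on Bernstein--Sato polynomials and the Kashiwara--Malgrange filtration. Finally we compare torus actions. This last idea is also used in \cite{Pan}, for minimal $A_\infty$-models. Here the tori act on data determined by the triangulated structure alone.

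Section~\ref{sec.back} collects background. Section~\ref{sec.ends} treats the ends, and Section~\ref{sec.lift} the lifting of $M$. The two theorems above are proved in Section~\ref{sec.main}.

\subsection*{Notation}
We fix an algebraically closed field $k$ and an integer $d\geq2$. Functors are $k$-linear, finite dimensional algebras are basic, and modules are right modules unless stated otherwise. We write $D$ for the $k$-dual and $D_{\gr}$ for the graded dual. A graded vector space is called finite dimensional if its \emph{total} dimension is finite.

\section{Background}\label{sec.back}

In this section $\Lambda$ is an algebra of global dimension~$\leq d$, with primitive idempotents $e_1,\dots,e_n$ and simple modules $S_1,\dots,S_n$.

\subsection{Generalized cluster categories}

Let $\theta$ be a bounded complex of finitely generated projective bimodules, in degrees~$\leq0$, representing $\RHom_{\Lambda^e}(\Lambda,\Lambda^e)[d]$. Thus $-\ten_\Lambda\theta=\SSS^{-1}$. Let $\Gamma=T_\Lambda\theta$ be the Calabi--Yau completion \cite{Kel2}, and let
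\[ R=\bigoplus_{p\in\ZZ}R_p,\qquad R_p=\operatorname{colim}_j\Hom^\bullet_\Lambda(\theta^{\ten j},\theta^{\ten(j+p)}), \]
be the endomorphism algebra of $\Lambda$ in the DG orbit category. We call $p$ the \emph{weight}. The map $\Gamma\to R_{\geq0}$ is a quasi-isomorphism, and
\begin{equation}\label{strong}
R_p\lten_\Lambda R_q\simeq R_{p+q},\qquad H^j(R_p)=\Hom_{\Dd^b(\Lambda)}(\Lambda,\SSS^{-p}\Lambda[j]).
\end{equation}
The \emph{cluster category} $\Cc_\Lambda$ is the triangulated subcategory of $\Dd(R)$ generated by the modules $e_iR$. This is the triangulated orbit category of \cite[Section~7]{AO1}; see also \cite{Kel1,FKQ}. We write $\pi=-\lten_\Lambda R$.

The cohomology of $R_p$ lies in degrees~$\leq0$ if $p\geq0$, and in degrees~$\geq d$ if $p<0$. The algebra $\Pi=H^0(R)=H^0(\Gamma)$ is generated in weights $0$ and $1$, and so is finitely generated. Put $\mm=\rad\Lambda\oplus\Pi_{\geq1}$. The ideals $\mm^N$ and $\Pi_{\geq p}$ define the same topology.

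\begin{lema}\label{basic}
\begin{enumerate}
\item $R$ is smooth, and $\RHom_{R^e}(R,R^e)\simeq R[-d-1]$.
\item There is an isomorphism $D_{\gr}R\simeq R[d]$ in the derived category of graded bimodules, up to the shift of weights which pairs $R_p$ with $R_{-1-p}$.
\item The bimodule $R$ is the cone of the difference of the two multiplications $R\lten_\Lambda\theta\lten_\Lambda R\to R\lten_\Lambda R$.
\end{enumerate}
\end{lema}

\begin{proof}
The $\Gamma$-module $\Lambda$ is the cone of $\theta\ten_\Lambda\Gamma\to\Gamma$, so $\Lambda\lten_\Gamma R=0$. A graded $\Gamma$-module whose cohomology has weights bounded above lies in the localizing subcategory generated by $\Lambda$. This applies to the cone $C$ of $\Gamma\to R$. Hence $R\lten_\Gamma R\simeq R$, and $\Dd(R)$ is the localization of $\Dd(\Gamma)$ which kills $\Lambda$. Now (3) follows from the standard bimodule resolution of a tensor algebra.

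By \cite[Theorem~4.8]{Kel2}, $\Gamma$ is smooth and $\RHom_{\Gamma^e}(\Gamma,\Gamma^e)\simeq\Gamma(1)[-d-1]$, where $(1)$ shifts weights. Smoothness and the Calabi--Yau property pass to localizations \cite[Proposition~3.10]{Kel2}. This gives (1).

For a finite dimensional graded DG bimodule $Y$ we get, naturally in $Y$,
\[ \RHom_\Gamma(Y,\Gamma)\simeq\RHom_{\Gamma^e}(\Gamma,\Gamma\ten_kDY)\simeq DY(1)[-d-1]. \]
The functor $\operatorname{hocolim}_p\RHom_\Gamma(\Gamma/\Gamma_{\geq p},-)$ kills $R$, and it fixes $C$ for weight reasons. So $C\simeq (D_{\gr}\Gamma)(1)[-d]$. Dualizing gives a triangle of bimodules $\Gamma(-1)[d]\to D_{\gr}R\to D_{\gr}\Gamma\to$. Applying $R\lten_\Gamma-\lten_\Gamma R$ yields (2).
\end{proof}

\subsection{Auslander--Reiten towers}\label{towers}

As a $\Gamma$-module, $S_i$ is the cone of $\SSS^{-1}S_i\lten_\Lambda\Gamma\to S_i\lten_\Lambda\Gamma$. The minimal projective complexes representing $S_i$ and $\SSS^{-1}S_i$ both lie in degrees $-d,\dots,0$. The first ends with $e_i\Lambda$ and the second begins with $e_i\Lambda$. We obtain a finite resolution of $S_i$ over $\Gamma$, with generators in weights $0$ and $1$ and in degrees $-d-1,\dots,0$. Filtering it by the degrees of the generators gives triangles in $\Cc_\Lambda$
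\begin{equation}\label{tower}
X_{j+1}\to T_j\to X_j\to X_{j+1}[1]\qquad(1\leq j\leq d),
\end{equation}
with $T_j\in\add R$, $X_1=T_0=e_iR$ and $X_{d+1}=T_{d+1}=e_iR$. We call them the \emph{tower} of $e_iR$. In the $\Hom$-finite case they form the Auslander--Reiten $(d+2)$-angle of \cite{IY}. The complex
\[ \Omega_i\colon\quad\Hom(R,T_{d+1})\to\dots\to\Hom(R,T_1)\to\Hom(R,T_0) \]
of projective $\Pi$-modules represents $S_i\lten_\Gamma\Pi$. Its differentials have entries in $\mm$, and the last one has image $e_i\mm$.

\subsection{Twisted complexes and their completions}\label{twisted}

We represent objects of $\Cc_\Lambda$ by \emph{twisted complexes}: finite sums of shifts of the $e_iR$, with differential $d_R+\delta$ for a strictly triangular matrix $\delta$. We write $K=K(X,Y)$ for the morphism complex.

Let $R^+$, $R^-$ and $R^{\pm}$ consist, in each cohomological degree, of the formal sums $\sum r_p$ whose weights are bounded below, bounded above, and arbitrary, respectively. The first two are DG algebras. Extending coefficients gives $X^+$, $K^+$, $K^-$ and $K^\pm$.

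Since $\delta$ is triangular, we can assign weights to the generators so that all components of $\delta$ have weight~$\geq1$. Then $K_{\geq p}$ is a subcomplex of $K$, and its completion $K^+_{\geq p}=\prod_{q\geq p}K_q$ is a subcomplex of $K^+$ with quotient $K/K_{\geq p}$. The \emph{windows} $K_{[p,q)}=K_{\geq p}/K_{\geq q}$ have finite dimensional cohomology. A second assignment, making $\delta$ of weights~$\leq-1$, gives subcomplexes $K'_{\leq p}$.

Let $\Vv$ be the Serre quotient of graded vector spaces by the finite dimensional ones. Let $U$, $U^+$ and $U^-$ be the images in $\Vv$ of $H^*K$, $H^*K_{\geq p}$ and $H^*K'_{\leq p}$. We use the following facts.

\begin{itemize}
\item[(T1)] \emph{We have $U=U^+\oplus U^-$ as cohomological bifunctors on $\Cc_\Lambda$.} Indeed, by induction on the number of generators, the cone of $K_{\geq p}\oplus K'_{\leq p}\to K$ has finite dimensional cohomology. Moreover every morphism changes weights by a bounded amount.

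\item[(T2)] \emph{The sequence $0\to K\to K^+\oplus K^-\to K^\pm\to0$ is exact, and $H^*K\to H^*K^+\oplus H^*K^-$ has finite dimensional kernel.} Indeed, this kernel lies in the images of both $H^*K_{\geq0}$ and $H^*K'_{\leq0}$.

\item[(T3)] \emph{For a fixed integer $a$ we have $K_{[p,q)}(X,Y)\simeq DK_{[a-q,a-p)}(Y,X)[-d]$, compatibly with changes of $p$ and $q$. Also $K^\pm(X,Y)\simeq DK(Y,X)[-d]$, naturally in $X$ and $Y$.} To see this, tensor a chain of graded bimodule quasi-isomorphisms from Lemma~\ref{basic}(2) with $Y$ and with the dual of $X$.

\item[(T4)] \emph{The images $F^p$ of $H^jK^+_{\geq p}$ in $H^jK^+$ form an exhaustive, separated and complete filtration, with finite dimensional quotients $F^p/F^{p+1}$.} Indeed, $H^jK^+_{\geq p}=\lim_qH^jK_{[p,q)}$ is linearly compact, and its map to $H^jK^+$ has finite dimensional kernel by (T1).
\end{itemize}

All of this remains true if we \emph{reverse the weights}, that is, replace $p$ by $-p$. This exchanges the signs $+$ and $-$.

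\subsection{Maximal gradings}\label{gradings}

If $\Lambda$ is $\ZZ^r$-graded, then $R$ is graded by $L=\ZZ^r\oplus\ZZ\chi$, with $R_p$ in degrees $\ZZ^r+p\chi$, and Lemma~\ref{basic} respects this grading. The functor $\pi$ identifies $\Dd^b(\gr\Lambda)$ with the category of perfect $L$-graded $R$-modules. So $L$ acts on $\Dd^b(\gr\Lambda)$ by shifts, with $\sh\chi=\SSS^{-1}$.

Assume that $\Lambda$ is connected. Let $H$ be a maximal torus in the group of automorphisms of $\Lambda$ fixing every $e_i$. It contains the central torus $I=\Gm^n/\Gm$ of conjugations by elements $\sum c_ie_i$. Choose a decomposition $H=H'\times I$. The grading by the character lattice $\ZZ^r$ of $H'$ is called \emph{maximal}. The characters of $H$ occurring in $\Lambda$ generate its character lattice. Hence:
\begin{itemize}
\item[(G)] It is impossible to move all degrees of $\Lambda$ into a proper subgroup of $\ZZ^r$ by shifting the modules $e_i\Lambda$.
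\end{itemize}

The next lemma is a standard use of open orbits; compare \cite{HS,AO2}.

\begin{lema}\label{rigid}
Let $\Lambda$ be $\ZZ^r$-graded, and let $\kappa\supseteq k$ be algebraically closed. Any indecomposable $Z\in\Dd^b(\Lambda\ten\kappa)$ with $\Hom(Z,Z[1])=0$ comes from an object of $\Dd^b(\gr\Lambda)$.
\end{lema}

\begin{proof}
Represent $Z$ by a minimal differential on $V\ten\kappa$, where $V$ is a finite sum of shifted projective $\Lambda$-modules. By rigidity, its orbit in the variety of differentials is open. So it contains a $k$-point $\delta$. Grade $V$. The torus $\Gm^r$ permutes the finitely many open orbits, hence preserves each of them. The stabilizer of $\delta$ in $\Aut(V)\rtimes\Gm^r$ is therefore an extension of $\Gm^r$ by the unit group of the local algebra of chain endomorphisms. It is thus smooth, connected and solvable. A maximal torus in it is an extension of $\Gm^r$ by $\Gm$. This extension splits, and a splitting grades $(V,\delta)$.
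\end{proof}

\section{The two ends of a cluster category}\label{sec.ends}

From now on, until the proof of Theorem~\ref{main}, $\Lambda_1$ and $\Lambda_2$ are connected and we fix a triangle equivalence $\Cc_{\Lambda_1}\to\Cc_{\Lambda_2}$. \emph{The symbols $\Pi$, $\mm$, $e_i$, $S_i$ and $\Omega_i$ refer to $\Lambda_1$, while $\Lambda$, $\theta$, $R$ and $\pi$ refer to $\Lambda_2$.} Let $M_i$ be a twisted complex representing the image of $e_i\Lambda_1$, and put
\[ M=\bigoplus M_i,\quad E=K(M,M),\quad B=H^*E,\quad P=\tau_{\leq0}E,\quad Q=E/P. \]
We only use the following properties, which are preserved by extension of the base field.
\begin{itemize}
\item The $M_i$ generate $\Cc_{\Lambda_2}$ as a triangulated category.
\item We have $B^0=\Pi$, and $B^j=0$ for $0<j<d$. The algebra $B^{\leq0}$ is infinite dimensional, and is non-negatively graded by the weights coming from $\Lambda_1$. Its graded dual is $B^{\geq d}$, up to shifts. In particular each element of $B^{\geq d}$ is killed on both sides by a power of $\mm$.
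\item Each $M_i$ has a tower \eqref{tower} with $T_j\in\add M$ and with complex $\Omega_i$.
\end{itemize}

We do not know that the equivalence respects the enhancements. Nevertheless we have the following result.

\begin{thma}\label{ends}
After possibly reversing the weights of $R$, the following hold.
\begin{enumerate}
\item $U^+(M,M)=B^{\leq0}$ and $U^-(M,M)=B^{\geq d}$ in $\Vv$. Moreover $H^jR_{\geq0}=0$ for $j\gg0$.
\item $H^{<d}(E/E_{\geq p})$ and $H^{>0}(E^+_{\geq p})$ are finite dimensional for all $p$.
\item $H^jE^+=0$ for $0<j<d$.
\item The map $\Pi\to H^0E^+$ identifies $H^0E^+$ with $\lim\Pi/\mm^N$. The filtration $F^p$ defines the $\mm$-adic topology on it, and $F^p=H^0E^+$ for $p\ll0$.
\end{enumerate}
\end{thma}

We need three lemmas. For the first one in the $\Hom$-finite setting, compare \cite{KY,Tom}. Let $S=\bigoplus S_i$, and let $\mathcal P\subseteq\Dd(P)$ be the triangulated subcategory generated by the $e_iP$.

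\begin{lema}\label{local}
\begin{enumerate}
\item The $P$-module $S_i$ has a finite resolution with terms $\tau_{\leq0}K(M,T_j)[j]$, $0\leq j\leq d+1$, and $S_i\lten_PE=0$.
\item The objects $\RHom_P(S_i,P)[d+1]$ are the simple left $\Pi/\mm$-modules.
\item We have $E\lten_PE\simeq E$, and $-\lten_PM$ induces an equivalence $\mathcal P/\thick(S)\simeq\Cc_{\Lambda_2}$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Descending induction on $j$ gives $\Hom(M,X_j[m])=0$ for $0<m<j-1$. So $\Hom(M,T_j)\to\Hom(M,X_j)$ is onto for $j\geq2$, and $\tau_{\leq0}K(M,-)$ sends the corresponding triangles \eqref{tower} to triangles. For $j=1$, the cone of $\tau_{\leq0}K(M,X_2)\to\tau_{\leq0}K(M,T_1)$ maps to $e_iP$ with cone $S_i$. Tensoring with $E$ gives back the tower, so $S_i\lten_PE=0$.

(2) The object $\RHom_P(S_i,P)\simeq\RHom_P(S_i,Q)[-1]$ lies in degrees~$\leq d+1$ by (1), and in degrees~$\geq d+1$ since $Q$ lies in degrees~$\geq d$. Its only cohomology is $\Hom_\Pi(S_i,D_{\gr}\Pi)=DS_i$.

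(3) The module $Q$ lies in the localizing subcategory generated by $S$. So $Q\lten_PE=0$, and this subcategory is the kernel of the localization $-\lten_PE$. As $S$ is compact, $\per P/\thick(S)\to\per E$ is fully faithful \cite[Theorem~2.1]{Nee}. The claim follows since the $M_i$ generate $\Cc_{\Lambda_2}$.
\end{proof}

\subsection{Modules up to finite rank}

We recall a construction from \cite{Efi}. For complexes $V$ and $W$, let $\Calk(V,W)$ be $\Hom_k(V,W)$ modulo the maps of finite rank. For DG modules $X$ and $Y$ over a DG algebra $A$, let
\[ \{X,Y\}_A=\RHom_{A^e}(A,\Calk(X,Y)), \]
computed by Hochschild cochains. The cup product makes these the morphism complexes of a DG category, which receives a DG functor from $A$-modules. They are exact in both variables, and acyclic if $H^*X$ or $H^*Y$ is finite dimensional.

One may also take the cochains over the DG category of all perfect $A$-modules, without changing the cohomology. Hence the construction is Morita invariant, and a class in $H^0\{X,Y\}$ induces a morphism $\Hom^*(N,X)\to\Hom^*(N,Y)$ in $\Vv$ for every perfect $N$. By Lemma~\ref{local}(3), for $E$-modules it does not matter whether we work over $P$, over $E$, or over $R$. We therefore drop the subscript.

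\begin{lema}\label{toeplitz}
For twisted complexes $X$ and $Y$ over $R$ we have $H^*\{X,Y\}\simeq H^*K^+\oplus H^*K^-$, compatibly with composition and with the maps from $H^*K$. For $X=Y=R$, the units of the two factors act on $U(R,R)$ as the projections onto $U^-$ and $U^+$.
\end{lema}

\begin{proof}
Let $\mathcal E\subseteq\End_k(R)$ consist of the operators sending each $R_p$ into finitely many weights. Let $\mathcal I$ be its ideal of operators sending all of $R$ into finitely many weights. Since each $H^*R_p$ is finite dimensional, the maps from $\mathcal E/(\text{finite rank})$ to $\Calk(R,R)$ and to $\mathcal E/\mathcal I$ are quasi-isomorphisms. The formula
\[ (r^+,r^-)\mapsto\big(x\mapsto(r^+x)_{<0}+(r^-x)_{\geq0}\big) \]
defines a morphism of DG algebras $R^+\times R^-\to\mathcal E/\mathcal I$. It extends left multiplication by $R$, and its image commutes with right multiplication. So it maps to the Hochschild complex of $R$ with values in $\mathcal E/\mathcal I$. It suffices to show that this is a quasi-isomorphism, since we can then pass to twisted complexes.

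The cohomology of $\RHom_{\Lambda^e}(\Lambda,\mathcal E)$ consists of the column-finite matrices $(a_{qp})$ with
\[ a_{qp}\in\Hom^*_{\Dd(\Lambda)}(R_p,R_q)=H^*R_{q-p}. \]
For $\mathcal I$ we get the matrices with finitely many non-zero rows. Let $\mathcal M$ be the quotient. By Lemma~\ref{basic}(3), there is a long exact sequence
\[ \cdots\to H^*\{R,R\}\to\mathcal M\xrightarrow{1-\sigma}\mathcal M\to\cdots, \]
where $\sigma$ moves the entry $(q,p)$ to $(q+1,p+1)$. The map $1-\sigma$ is onto, as one sees by solving column by column. A matrix represents an element of its kernel exactly when $a_{qp}=r^+_{q-p}$ for $q\ll0$ and $a_{qp}=r^-_{q-p}$ for $q\gg0$, for some sequences $r^+$ and $r^-$. Column-finiteness says that $r^+\in H^*R^+$ and $r^-\in H^*R^-$.
\end{proof}

\begin{lema}\label{split}
We have $H^*\{Q,P\}=0$.
\end{lema}

\begin{proof}
Put $C=\Calk(Q,P)$ and $S'=\RHom_P(S,P)$. By Lemma~\ref{local}, $S$ and $S'$ are perfect with finite dimensional cohomology, and $Q\lten_PS'\simeq S'[1]$. Thus
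\[ C\lten_PS'\simeq\Calk(Q,S')\simeq0,\qquad S\lten_PC\simeq\Calk(Q\lten_PS',P)\simeq0. \]
So $C\lten_PQ\simeq0\simeq Q\lten_PC$, and $C$ is restricted from an $E$-bimodule. Now $E$ is Morita equivalent to $R$, so Lemmas~\ref{basic}(1) and~\ref{local}(3) give
\[ \{Q,P\}\simeq\RHom_{E^e}(E,C)\simeq E\lten_{E^e}C[-d-1]\simeq P\lten_{P^e}C[-d-1]. \]
The cohomology of $C$ lies in degrees~$\leq-d$. Hence that of $\{Q,P\}$ lies in degrees~$\leq1$, and $H^1\{Q,P\}$ is the quotient of $\Calk(D_{\gr}\Pi,\Pi)$ by the commutators with $\Pi$.

We claim that this quotient is zero. Fix finitely many homogeneous generators of $\Pi$. A linear map $D_{\gr}\Pi\to\Pi$ is a series $\sum w_j\ten b_j$, where the $w_j$ are words in the generators and the $b_j\in\Pi$ have weights tending to infinity. The commutator of $w\ten b$ with $x$ is $wx\ten b-w\ten xb$. Move the letters of $w_j$ to the right one at a time. This writes $w_j\ten b_j-1\ten w_jb_j$ as a sum of commutators with generators, and never lowers the weight of the right factor. So these expressions can be summed over $j$. What remains is $\sum1\ten w_jb_j$, which has rank at most one. This proves the claim.

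It follows that the triangle $P\to E\to Q\to$ splits in $H^0\{-,-\}$. Hence the left $\Pi$-linear map $H^*\{Q,P\}\to H^*\{E,E\}$ is injective. Suppose that $\{Q,P\}$ has a highest non-zero cohomology group $N$, in degree $j\leq0$. Since $S\lten_P\{Q,P\}\simeq\{Q,S\}\simeq0$, we have $N=\mm N$. By Lemma~\ref{toeplitz}, (T2) and (T3), there is an exact sequence of $\Pi$-modules
\[ 0\to B^j/J\to H^j\{E,E\}\to DB^{d-j} \]
with $J$ finite dimensional. Both outer terms are $\mm$-adically separated. So $N$ maps to zero on the right, lies in the left term, and vanishes. This is a contradiction.
\end{proof}

\subsection{Comparison of the ends}

\begin{proof}[Proof of Theorem~\ref{ends}]
(1) Choose $N\in\mathcal P$ with $N\lten_PM\simeq R$. By Lemma~\ref{split} we have $H^*\{N\lten_PQ,N\}=0$. So $N$ is a direct summand of $N\lten_PE$ in $H^0\{-,-\}$. By Lemma~\ref{toeplitz} it is given by an idempotent
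\[ \varepsilon=(\varepsilon^+,\varepsilon^-)\in H^0R^+\times H^0R^-\quad\text{with}\quad\varepsilon\,(H^*R^+\times H^*R^-)(1-\varepsilon)=0. \]
The element $\varepsilon^+$ only involves weights~$\geq0$. Its constant term $\varepsilon_0\in\Lambda$ is therefore an idempotent with $\varepsilon_0(H^*R)(1-\varepsilon_0)=0$. Since $H^*R$ contains both $\Lambda$ and $D\Lambda$, the idempotent $\varepsilon_0$ is central. As $\Lambda$ is connected, $\varepsilon_0\in\{0,1\}$, and hence $\varepsilon^+\in\{0,1\}$. The same holds for $\varepsilon^-$.

So $\varepsilon$ acts on $U(R,R)$ as the projection onto $U'(R,R)$, where $U'$ is one of the bifunctors $0$, $U^+$, $U^-$, $U$. Consider the morphism
\[ \Hom^*_P(N_1,N_2)\to U(N_1\lten_PM,N_2\lten_PM)\to U'(N_1\lten_PM,N_2\lten_PM) \]
of cohomological bifunctors from $\mathcal P$ to $\Vv$. It is invertible at $(N,N)$, and both sides vanish when one argument is $S$. Since $N$ and $S$ generate $\mathcal P$ as a thick subcategory, it is always invertible. At $(P,P)$ we see that $B^{\leq0}$ projects isomorphically onto $U'(M,M)$. Both $B^{\leq0}$ and $B^{\geq d}$ are infinite dimensional, so $U'$ is $U^+$ or $U^-$. We reverse the weights in the second case. The first assertion follows. The second holds because $U^+(R,R)\simeq\Hom_P^*(N,N)$ is bounded above.

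(2) The first space is finite dimensional by (1) and (T1). The second is dual to a space of the first kind by (T3).

(3) This follows from (T2), since $B^j=0$ and $H^jE^\pm=DB^{d-j}=0$.

(4) We first show that $1-x$ is invertible in $H^0E^+$ for all $x\in\mm$. Let $Y$ be the cone of $1-x\colon M\to M$. As $1-x$ acts bijectively on $B^{\geq d}$, we have $U^-(M,Y)=0$, and hence $U^-(R,Y)=0$. Thus $Y/Y_{\geq0}$ is a compact object of $\Dd(\Lambda)$. It is the union of its windows, so its identity factors through some $Y_{[-c,0)}$. Therefore $Y/Y_{\geq0}\to Y/Y_{\geq-c}$ vanishes in $\Dd(\Lambda)$. Tensoring with $R_p$ shows that all maps $Y/Y_{\geq p}\to Y/Y_{\geq p-c}$ vanish. So $Y^+=\lim_pY/Y_{\geq p}$ is acyclic, as required.

Next let $C$ be the cone of $\tau_{\leq0}E^+\to\tau_{\leq0}E^\pm$. By (1) and (T3), the quotients of $E^+$ and $E^\pm$ by $E^+_{\geq0}$ have finite dimensional cohomology in degrees~$<d$. So $H^*C$ is finite dimensional. Every $1-x$ with $x\in\mm$ acts bijectively on it. Thus the elements of $\mm$ have no non-zero eigenvalue, and $\mm$ acts nilpotently. If $C\not\simeq0$, its lowest cohomology gives a non-zero class of degree~$\leq0$ in $\RHom_P(S,C)$. However, $\RHom_P(S,-)$ kills $E$-modules, so
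\[ \RHom_P(S,\tau_{\leq0}E^+)\simeq\RHom_P(S,\tau_{\geq d}E^+)[-1] \]
lies in degrees~$\geq d+1$. The same holds for $E^\pm$. Hence $\RHom_P(S,C)$ lies in degrees~$\geq d$, and $C\simeq0$.

So $\Pi^+=H^0E^+$ is isomorphic to $DB^d=\prod_p\Pi_p$ as a $\Pi$-bimodule. Hence $\Pi^+$ is $\mm$-adically complete, and $\mm^N\Pi^+=\Pi^+\mm^N$ is an ideal of codimension $\dim\Pi/\mm^N$. The ring homomorphism $\Pi/\mm\to\Pi^+/\mm\Pi^+$ is injective, because its target is a faithful $\Pi/\mm$-module. It is therefore bijective. It follows that all maps $\Pi/\mm^N\to\Pi^+/\mm^N\Pi^+$ are surjective, hence bijective.

Finally, by (2) each $F^p$ has finite codimension in $\Pi^+$, and $\Pi^+=F^{-c}$ for some $c$. The ideal generated by $F^{p+2c}$ lies in $F^p$ and has finite codimension, so it contains a power of the radical $\mm\Pi^+$. Conversely, $\mm^N\Pi^+$ is a finitely generated right ideal of a linearly compact ring. So it is closed, and being of finite codimension it is open.
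\end{proof}

From now on the weights are oriented as in Theorem~\ref{ends}. The element $\chi$ of Subsection~\ref{gradings} still acts by $\SSS^{-1}$.

\section{Lifting to the derived category}\label{sec.lift}

Let $O=k[[s]]$, let $t=1+s$, and let $\kappa$ be an algebraic closure of $k((s))$. In this section we prove the following.

\begin{thma}\label{lift}
For each $i$ there is an object $Z_i\in\Dd^b(\Lambda\ten\kappa)$ such that $(\pi Z_i)^+\simeq(M_i\ten\kappa)^+$ in $\per(R\ten\kappa)^+$.
\end{thma}

Let $\rho_t$ be the automorphism of $R\ten O$ which multiplies $R_p$ by $t^p$. Let $M^t$ be the twisted complex over $R\ten O$ obtained by applying $\rho_t$ to the matrix $\delta$ of $M$. We first show that $M$ and $M^t$ are isomorphic at the chosen end. We then obtain $Z_i$ from the eigenspaces of such an isomorphism.

\subsection{Invariance under the grading automorphism}

The constructions of Subsection~\ref{twisted} apply over $O$, with $R_p\ten O$ in place of $R_p$. The windows are now perfect complexes over $O$, and the duality of windows in (T3) holds with $\RHom_O(-,O)$ in place of $D$. Put
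\[ W^j_p=H^jK^+_{\geq p}(M,M^t),\qquad W^j=H^jK^+(M,M^t)=\operatorname{colim}_{p\to-\infty}W^j_p. \]
The module $W^j_p$ is the inverse limit of the cohomology of windows, so it is a pseudocompact $O$-module. Moreover $W_p^j/sW^j_p$ embeds in $H^jE^+_{\geq p}$. By Theorem~\ref{ends}(2) and Nakayama's lemma, \emph{$W^j_p$ is finitely generated for $j\geq1$}.

\begin{lema}\label{nilp}
For $j\geq1$, the non-unital algebra $H^0E^+_{\geq1}$ acts nilpotently on $W^j_p$ by precomposition.
\end{lema}

\begin{proof}
A multiplicatively closed set of nilpotent endomorphisms of a finitely generated $O$-module is nilpotent, by Levitzki's theorem. So it suffices to treat a single element $x$. It acts nilpotently on windows, so $V=W^j_p[x^{-1}]$ equals $W^j[x^{-1}]$. We must show that $V=0$.

The finite dimensional space $H^jE^+_{\geq p}$ embeds in the cohomology of a window. So $x$ is nilpotent on $W^j_p/sW^j_p$. By the Cayley--Hamilton theorem, $V$ is killed by a monic polynomial $g(s,x)\in O[x]$ with $g(0,x)=x^m$.

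We have $H^1K(M^t,M^t)\simeq B^1\ten O=0$. Hence, for every $\ell$, the identity lifts step by step to an isomorphism $M^t\simeq M^{t+h}$ over $O[h]/(h^\ell)$. Together with the substitution $s\mapsto s+h$, it gives a semilinear automorphism of $V[h]/(h^\ell)$ which commutes with $x$. So $g(s+h,x)=\sum_\nu g_\nu(s,x)h^\nu$ kills $V[h]/(h^\ell)$. Therefore every $g_\nu$ kills $V$. The polynomials of degree~$\leq m$ killing $V$ form a submodule of $O^{m+1}$, which is closed. It thus contains $\sum_\nu(-s)^\nu g_\nu(s,x)=g(0,x)=x^m$, and $V=0$.
\end{proof}

\begin{lema}\label{prozero}
For $j\geq1$ and every $p$, the map $W^j_q\to W^j_p$ vanishes for $q\gg p$.
\end{lema}

\begin{proof}
For $X\in\Cc_{\Lambda_2}$, let $\mathbf W^j(X)$ be the inverse system $(H^jK^+_{\geq p}(X,M^t))_{p\to\infty}$. This defines a contravariant cohomological functor to the abelian category of pro-$O$-modules. We must show that $\mathbf W^j(M)=0$ for $j\geq1$. This holds for $j\gg0$ by the last assertion of Theorem~\ref{ends}(1). Fix $j\geq1$, and assume it for all larger values.

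In the tower of $M_i$, the object $X_d$ is an iterated extension of objects of $\add M[-m]$ with $m\geq0$. So $\mathbf W^{j+1}(X_d)=0$, and $\mathbf W^j(T_d)\to\mathbf W^j(M_i)$ is an epimorphism. Thus $\mathbf W^j(M)$ is the sum of its images under finitely many elements of $\mm$. By Theorem~\ref{ends}(4), sufficiently long products of these elements come from $H^0E^+_{\geq1}$. Iterating and using Lemma~\ref{nilp}, we see that the projection $\mathbf W^j(M)\to W^j_p$ is zero for every $p$.
\end{proof}

\begin{prop}\label{invariant}
The identity of $M_i$ lifts to an isomorphism $u\colon M_i^+\to(M_i^t)^+$ over $O$.
\end{prop}

\begin{proof}
Write $K=K(M,M^t)$ and $\check K=K(M^t,M)$. We have $\check K\simeq K(M,M^{1/t})$, and $t\mapsto1/t$ defines an automorphism of $O$. So Lemma~\ref{prozero} also holds for $\check K$. Hence, for $j\geq1$, the inverse system $(H^j\check K_{[a,q)})_q$ is pro-isomorphic to the finitely generated module $H^j\check K^+_{\geq a}$.

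By (T3) there are exact sequences, compatible with changes of $q$,
\[ 0\to\Ext^1_O(H^d\check K_{[a,q)},O)\to H^1K_{[a-q,0)}\to\Hom_O(H^{d-1}\check K_{[a,q)},O)\to0. \]
Since $d-1\geq1$, the colimit $H^1(K/K_{\geq0})$ is finitely generated. As $W^1_0$ is finitely generated, so is $W^1$. But $W^1/sW^1$ embeds in $H^1E^+=0$. So $W^1=0$, and $W^0\to H^0E^+$ is onto.

This gives a lift $u$ of the identity. In the same way we get a lift $v$ in the opposite direction. By Theorem~\ref{ends}(2), the endomorphism ring of $M^+$ over $O$ is $(H^0E^+)[[s]]$, and that of $(M^t)^+$ is isomorphic to it. Since $vu$ and $uv$ are identities modulo $s$, they are invertible.
\end{proof}

\subsection{Eigenspaces}

\begin{proof}[Proof of Theorem~\ref{lift}]
We extend scalars to $\kappa$, where Theorem~\ref{ends} still holds, and write $Y=M_i$. The element $t\in\kappa^\times$ has infinite order. The $\Lambda$-linear homotopy equivalence $\varphi=\rho_t^{-1}u\colon Y^+\to Y^+$ satisfies
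\begin{equation}\label{semi}
\varphi(yr)=t^{-p}\varphi(y)r\qquad(r\in R_p).
\end{equation}

\emph{Step 1: There is a $c$ such that every $\varphi^m$, $m\in\ZZ$, is homotopic to a map lowering weights by at most $c$.} Substituting $t^m-1$ for $s$ in the coefficients of $u$ gives an isomorphism $u_m\colon Y^+\to(Y^{t^m})^+$. It lowers weights by no more than $u$ does. The $R^+$-linear map $\rho_{t^m}\varphi^m$ differs from $u_m$ by an element of $H^0E^+$. By Theorem~\ref{ends}(4), all these elements lie in one fixed $F^p$.

\emph{Step 2: A $b$-function.} Consider the maps
\[ Y^+_{\geq0}\to Y^+\xrightarrow{\varphi^m}Y^+\to Y/Y_{\geq1} \]
in $\Dd(\Lambda)$. By Step~1 they all come from the finite dimensional space $\Hom_{\Dd(\Lambda)}(Y_{[0,c+1)},Y_{[-c,1)})$. So there is a non-zero polynomial $b$ over $\kappa$ such that $b(\varphi)$ induces the zero map $Y^+_{\geq0}\to Y/Y_{\geq1}$. Tensor with $R_p$, which is perfect over $\Lambda$. By \eqref{strong} and \eqref{semi}, $b(t^p\varphi)$ induces the zero map $Y^+_{\geq p}\to Y/Y_{\geq p+1}$.

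For $X\in\Dd^b(\Lambda)$ put $\Hh(X)=\Hom_{\Dd(\Lambda)}(X,Y^+)$, and let $F^p$ be the image of $\Hom_{\Dd(\Lambda)}(X,Y^+_{\geq p})$. Up to bounded shifts this is the filtration (T4) of $H^0K^+(\pi X,Y)$. The $\varphi$-stable subspaces $G^p=\sum_{m\in\ZZ}\varphi^mF^p$ satisfy
\[ F^p\subseteq G^p\subseteq F^{p-c},\qquad b(t^p\varphi)G^p\subseteq G^{p+1}. \]
So they form a complete, separated and exhaustive filtration with finite dimensional quotients. Each eigenvalue $\alpha$ of $\varphi$ on $G^p/G^{p+1}$ is non-zero and satisfies $b(t^p\alpha)=0$.

\emph{Step 3: Representability.} Fix $\alpha\in\kappa^\times$. The equation $b(t^p\alpha)=0$ holds for only finitely many $p$, and these do not depend on $X$. So $\varphi-\alpha$ is bijective on $G^p$ for $p\gg0$, and on $\Hh(X)/G^p$ for $p\ll0$. By Fitting's lemma, the generalized eigenspace $\Hh_\alpha(X)$ is a functorial direct summand of $\Hh(X)$. Moreover $\bigoplus_j\Hh_\alpha(X[j])$ is a subquotient of $\Hom^*(X,Y_{[p,q)})$ for one window, and so is finite dimensional. Every such cohomological functor on $\Dd^b(\Lambda)$ is representable \cite[Theorem~1.3]{BV}. Let $Z_\alpha$ represent $\Hh_\alpha$.

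Let $Z_i=\bigoplus Z_\alpha$, where $\alpha$ runs over representatives of the cosets of $t^\ZZ$ in $\kappa^\times$ which contain a root of $b$. The universal elements give a morphism $(\pi Z_i)^+\to Y^+$. By \eqref{strong} and \eqref{semi}, it maps $\Hom(X,Z_\alpha\lten_\Lambda R_q)$ bijectively onto $\Hh_{t^{-q}\alpha}(X)$.

For a constant $c'$, the eigenvalue $t^{-q}\alpha$ occurs in $G^p/G^{p+1}$ only if $|p-q|\leq c'$. Each $G^p/G^{p'}$ is the direct sum of its generalized eigenspaces. By completeness, every element of $\Hh(X)$ is therefore uniquely a series of elements of the $\Hh_{t^{-q}\alpha}(X)$, with $q$ bounded below. For $X=\Lambda[j]$, $j\in\ZZ$, this says that $(\pi Z_i)^+\to Y^+$ is a quasi-isomorphism.
\end{proof}

\section{From cluster equivalence to graded derived equivalence}\label{sec.main}

\subsection{The maximal gradings}

We give $\Lambda_1$ and $\Lambda_2$ maximal gradings, of ranks $r_1$ and $r_2$, and put $L_j=\ZZ^{r_j}\oplus\ZZ\chi$. Here is the precise form of Theorem~\ref{maximalintro}.

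\begin{thma}\label{maximal}
There are an isomorphism $f\colon L_1\to L_2$ with $f(\chi)=\chi$ and a triangle equivalence $\Phi\colon\Dd^b(\gr\Lambda_1)\to\Dd^b(\gr\Lambda_2)$ such that $\Phi\circ\sh l\simeq\sh{f(l)}\circ\Phi$ for all $l\in L_1$.
\end{thma}

We first compare the two gradings on a finite dimensional object. Fix $N$ larger than the Loewy length of $\Lambda_1$. Put $\overline\Pi=\Pi/\mm^N$ and $\overline\Omega_i=\Omega_i\ten_\Pi\overline\Pi$. Let $G$ be the linear algebraic group of tuples $(g,\gamma_1,\dots,\gamma_n)$ such that:
\begin{itemize}
\item $g$ is an automorphism of $\overline\Pi$ fixing every $e_i$;
\item $\gamma_i$ is a $g$-semilinear automorphism of the complex $\overline\Omega_i$;
\item $\gamma_i$ acts trivially on the top of the term $T_0$, and on the top of the term $T_{d+1}$ by a scalar $\chi$ which is independent of $i$.
\end{itemize}
The group $G$ contains $H\times\Gm$, where $H=H'\times I$ is the torus of Subsection~\ref{gradings} for $\Lambda_1$, and $\Gm$ acts through the weights of $\Pi$.

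\begin{lema}\label{torus}
The torus $H\times\Gm$ is maximal in $G$.
\end{lema}

\begin{proof}
A torus containing it preserves weights. So it acts on $\overline\Pi_0=\Lambda_1$, and it does so through $H$ by maximality. It is therefore the product of $H\times\Gm$ with a torus $H''$ which acts trivially on $\Lambda_1$ and has $\chi=1$.

The weight $0$ part of $\overline\Omega_i$ is the minimal projective resolution of $S_i$ over $\Lambda_1$. This complex is indecomposable, so $H''$ acts on it by a single character. The character is trivial by the condition on $T_0$. Similarly, since $\RHom_{\Lambda_1}(\SSS^{-1}S_i,\Lambda_1)\simeq DS_i[-d]$, the weight $-1$ part of $\Hom(\overline\Omega_i,\overline\Pi)$ is a shift of the minimal projective resolution of $DS_i$. The torus $H''$ acts trivially on it, since $\chi=1$.

Hence $H''$ acts trivially on the tops of all terms of $\overline\Omega_i$. The tops of the terms $T_1$ map onto $\mm/\mm^2$. So $H''$ acts unipotently on $\overline\Pi$ and on the $\overline\Omega_i$, and is trivial.
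\end{proof}

By Theorem~\ref{ends}, the objects $Z_i$ of Theorem~\ref{lift} are indecomposable and rigid. By Lemma~\ref{rigid} we may regard them as objects of $\Dd^b(\gr\Lambda_2)$. Put
\[ Z=\bigoplus Z_i,\qquad A^j=\bigoplus_{l\in L_2}\Hom(Z,Z\sh l[j]),\qquad A=A^0. \]
We will show that suitable shifts of $Z$ form a tilting family with graded endomorphism algebra $\Lambda_1$. This statement descends along extensions of algebraically closed fields, and maximal gradings remain maximal under such extensions. So we may work over $\kappa$.

By Theorem~\ref{ends}, $A^j=0$ for $0<j<d$, and the weight completion $\widehat A$ of $A$ is isomorphic to $\lim\Pi/\mm^m$. By part~(2) of that theorem, the weights of $A^j$ are bounded below for $j\leq0$. The ideal $\nn=A\cap\rad\widehat A$ is $L_2$-graded, because the radical is stable under automorphisms. Each $\nn^m$ is dense in the open ideal $\rad^m\widehat A$. So $A/\nn^m\simeq\Pi/\mm^m$, and the weights of $\nn^m$ tend to infinity with $m$. In particular Nakayama's lemma holds for graded $A$-modules with weights bounded below.

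\begin{lema}\label{gradedtower}
\begin{enumerate}
\item The objects $Z\sh l$, $l\in L_2$, generate $\Dd^b(\gr\Lambda_2)$ as a thick subcategory.
\item Each $Z_i$ has a tower \eqref{tower} in $\Dd^b(\gr\Lambda_2)$ with $T_j\in\add\{Z\sh l\mid l\in L_2\}$, $X_1=Z_i$ and $X_{d+1}=Z_i\sh{-\chi}$. Its completion is isomorphic to the completion of the tower of $M_i$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Let $Y$ be an arbitrary cofibrant complex of graded $\Lambda_2$-modules which is right orthogonal to all $Z\sh l[j]$. The $R^+$-module
\[ \bigoplus_{p<0}Y\ten_\Lambda R_p\ \oplus\ \prod_{p\geq0}Y\ten_\Lambda R_p \]
is right orthogonal to all shifts of $(\pi Z)^+\simeq M^+$. Since $M^+$ generates $\per R^+$, this module is acyclic, and so is $Y$. Thus the $Z\sh l$ are compact generators, which gives (1).

(2) Let $T_1\to Z_i$ correspond to a graded projective cover of $e_i\nn$. For $j\geq2$, let $T_j\to X_j$ correspond to a graded projective cover of $\bigoplus_l\Hom(Z,X_j\sh l)$. In each case $X_{j+1}$ is the cocone.

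The completed tower of $M_i$ is built from projective covers over $\widehat A$ in the same way. Indeed, surjectivity follows from Theorem~\ref{ends}(3) as in Lemma~\ref{local}, and minimality holds because $\Omega_i$ has entries in $\mm$. By induction on $j$, the graded module to be covered has a finitely generated completion. It therefore has weights bounded below, and has the same top as its completion. So its graded cover exists, is finitely generated, and completes to a projective cover. Hence the two completed towers are isomorphic. At the last step $T_{d+1}\to X_{d+1}$ is invertible after completion, so it is invertible, and $X_{d+1}=Z_i\sh{-l}$ for some $l$.

The map $X_1\to X_2[1]$ is non-zero and is killed by $\nn$. Since $A^j=0$ for $0<j<d$, the same is true of the composite $X_1\to X_{d+1}[d]$. By Serre duality this composite is a functional on the degree $l-\chi$ part of $A$ which vanishes on $\nn$. As $A/\nn$ lies in degree $0$, we get $l=\chi$.
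\end{proof}

\begin{proof}[Proof of Theorem~\ref{maximal}]
Let $\Omega^Z_i$ be the complex of graded projective $A$-modules given by the tower of $Z_i$. Modulo $\nn^N$ it is isomorphic to $\overline\Omega_i$. So the $L_2$-grading defines a homomorphism from a torus to $G$, compatible with $\chi$. By Lemma~\ref{torus} and the conjugacy of maximal tori, we may change the isomorphism so that this homomorphism lands in $H'\times I\times\Gm$. Shifting the objects $Z_i$ individually removes its component in $I$. We obtain a homomorphism $f\colon L_1\to L_2$ with $f(\chi)=\chi$, and an isomorphism
\begin{equation}\label{match}
(\overline\Pi,\overline\Omega_i)\simeq(A/\nn^N,\Omega_i^Z/\Omega_i^Z\nn^N)
\end{equation}
which sends degree $l$ to degree $f(l)$.

Let $E_Z$ be the $L_2$-graded DG endomorphism algebra of $\pi Z$, and let $P_Z=\tau_{\leq0}E_Z$. As in Lemma~\ref{local}, the towers give finite graded resolutions of the $S_i$ over $P_Z$, with $S_i\lten A=\Omega^Z_i$ and $S_i\lten E_Z=0$. For $j\geq1$, the truncation triangle of $P_Z$ gives a surjection
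\begin{equation}\label{nak}
H^{-j-1}(S\lten_{P_Z}\tau_{>-j}P_Z)\to A^{-j}/\nn A^{-j}.
\end{equation}
Also, $A$ is generated by the $e_i$ and the entries of the maps $T_1\to T_0$. By induction on $j$ and Nakayama's lemma, \emph{all degrees occurring in $A^{\leq0}$ are sums of degrees of generators of the $\Omega^Z_i$.}

\emph{The map $f$ is bijective.} By \eqref{match}, all degrees of $A^{\leq0}$ lie in $f(L_1)$. By Serre duality, so do those of $A^{\geq d}$. By Lemma~\ref{gradedtower}(1), $\Dd^b(\gr\Lambda_2)$ is then the orthogonal sum of the subcategories $\thick\{Z\sh l\mid l\in c\}$, for $c\in L_2/f(L_1)$. Since $\chi\in f(L_1)$, each indecomposable projective $\Lambda_2$-module has a $\ZZ^{r_2}$-shift in the summand $c=0$. By (G), $f$ is onto. Thus $r_2\leq r_1$. Exchanging the two algebras gives $r_1=r_2$, so $f$ is bijective.

Let $\lambda\colon L_2\to\ZZ$ be the homomorphism with kernel $f(\ZZ^{r_1})$ and $\lambda(\chi)=1$. The generators of the $\Omega^Z_i$ have $\lambda$-degree $0$ or $1$. So $A^{\leq0}$ lies in $\lambda$-degrees~$\geq0$, and dually $A^{\geq d}$ lies in $\lambda$-degrees~$<0$.

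\emph{The part of $A^*$ of $\lambda$-degree $0$ is $\Lambda_1$.} We indicate $\lambda$-degree $0$ by a subscript. By \eqref{match}, $A_0/\nn_0^N\simeq\Lambda_1$. By the choice of $N$ we get $\nn_0^{N-1}=\nn_0^N$, so this ideal is zero and $A_0\simeq\Lambda_1$. Therefore $(\Omega^Z_i)_0$ is the projective resolution of $S_i$ over $\Lambda_1$. Let $j\geq1$, and assume that $A^{-m}_0=0$ for $0<m<j$. Then, in $\lambda$-degree $0$, the source of \eqref{nak} is $\bigoplus_iH^{-j-1}(\Omega_i^Z)_0=0$. Hence $A^{-j}_0=0$.

Thus $\Tt=\thick\{Z\sh l\mid\lambda(l)=0\}$ is generated by a tilting family. By DG Morita theory there is an equivalence $\Phi\colon\Dd^b(\gr\Lambda_1)\to\Tt$ which sends $\Lambda_1$ to $Z$ and intertwines $\sh l$ with $\sh{f(l)}$ for $l\in\ZZ^{r_1}$.

\emph{We have $\Tt=\Dd^b(\gr\Lambda_2)$.} We may replace $P_Z$ by its quasi-isomorphic subalgebra in $\lambda$-degrees~$\geq0$. In the resolution of $S_i$, the generators of $\lambda$-degree $0$ then span the submodule induced from the projective resolution over $\Lambda_1$. The quotient is generated in $\lambda$-degree $1$. Since $S_i\lten E_Z=0$, we get $\Phi(S_i)\in\Tt\sh{-\chi}$. The shifts of the simple modules generate $\Dd^b(\gr\Lambda_1)$, so $\Tt\sh\chi\subseteq\Tt$. In other words, $\Tt$ is stable under the inverse Serre functor. The restriction of this functor is the inverse Serre functor of $\Tt\simeq\Dd^b(\gr\Lambda_1)$, which is essentially surjective. So $\Tt\sh\chi=\Tt$, and Lemma~\ref{gradedtower}(1) gives the claim.

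Finally, the equivalence $\Phi$ commutes with Serre functors, hence with $\sh\chi$.
\end{proof}

\subsection{Gradings by the integers}

\begin{proof}[Proof of Theorem~\ref{main}]
$(1)\Rightarrow(2)$: If an algebra is connected, then its preprojective algebra has no non-trivial central idempotent, so its cluster category is indecomposable. Hence a cluster equivalence matches the blocks of $\Lambda_1$ with those of $\Lambda_2$, and we may assume that both are connected.

We keep the notation of the previous proof. Let $\mu\colon L_2\to\ZZ$ have kernel $\ZZ^{r_2}$ and satisfy $\mu(\chi)=1$. Coarsen the grading of $\Lambda_2$ along $\lambda$, and that of $\Lambda_1$ along $\mu f$. This replaces $L_2$ by $\ZZ^2$, via $(\lambda,\mu)$. Here $(1,0)$ acts on $\Dd^b(\gr\Lambda_2)$ as $\sh1$, and $(1,1)$ acts as $\SSS^{-1}$. So $(0,1)$ acts as $\SSS^{-1}\sh{-1}$. For the image $Z'$ of $Z$ we have
\[ \bigoplus_{j,q\in\ZZ}\Hom(Z',Z'\sh{(0,q)}[j])=A^*_0\simeq\Lambda_1 \]
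as graded algebras. The thick subcategory generated by the $Z'\sh{(0,q)}$ contains the image of $\Tt$, hence all $\Lambda_2\sh{(p,p)}$. It is also stable under $\sh{(0,\pm1)}$. So it is the whole category, and DG Morita theory gives (2).

$(2)\Rightarrow(3)$: This extends the second part of \cite[Theorem~8.7]{AO1}. Put $Z=\Phi(\Lambda_1)$. The DG endomorphism algebra $E$ of $\pi Z$ is graded by $\ZZ^2$, with the conventions just used. Let $E=\bigoplus_pE_p$ be the grading by the first coordinate. By (2), we have $E_0\simeq\Lambda_1$, and the objects $Z\sh{(0,q)}$ generate. The latter implies $E_p\lten_{E_0}E_q\simeq E_{p+q}$.

By Lemma~\ref{basic}(2), $E_{-1}\simeq DE_0[-d]$ as bimodules. So the inverse bimodule $E_1$ corresponds to the bimodule $\theta$ of $\Lambda_1$, and $E_{\geq0}$ is quasi-isomorphic to the Calabi--Yau completion $\Gamma_1$ of $\Lambda_1$. As in the proof of Lemma~\ref{basic}, $\Dd(E)$ is the localization of $\Dd(\Gamma_1)$ which kills $\Lambda_1$. Hence the DG enhancement of $\Cc_{\Lambda_1}$ is quasi-equivalent to that of the triangulated subcategory of $\Cc_{\Lambda_2}$ generated by the $\pi\Phi(e_i\Lambda_1)$. This subcategory contains the image of $\Dd^b(\gr\Lambda_2)$, so it is all of $\Cc_{\Lambda_2}$.

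The implication $(3)\Rightarrow(1)$ is clear.
\end{proof}

\begin{rema}
We do not claim that the DG equivalence in (3) induces the triangle equivalence given in (1). The object $M$ has been identified with $\pi Z$ only after completion.
\end{rema}

\begin{exa}
Let $d=2$. Grade the polynomial ring $C=k[x,y,z]$ by the weights $(1,1,3)$, or by the weights $(2,2,1)$. Let $\Lambda_1$ and $\Lambda_2$ be the corresponding Beilinson algebras $(C_{j-i})_{0\leq i,j\leq4}$. They have global dimension $2$, and their Calabi--Yau completions are quasi-isomorphic to the algebras $(\bigoplus_pC_{j-i+5p})_{i,j}$; see \cite{MM}. In particular they are not $\tau_2$-finite.

Since $(2,2,1)\equiv2\cdot(1,1,3)$ modulo $5$, renumbering the vertices gives an isomorphism of the two completions which matches the modules $S_i$. So $\Lambda_1$ and $\Lambda_2$ are cluster equivalent. They are not derived equivalent: the derived invariant $\Hom_{\Dd(\Lambda^e)}(\Lambda,\theta)$ equals $C_5$, which has dimension $9$ in the first case and $6$ in the second. By Theorem~\ref{main} they are graded derived equivalent.
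\end{exa}

\end{document}
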